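# The Andreotti–Mayer divisor and Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the extremal Fourier coefficients of the Siegel modular form defining the Andreotti–Mayer divisor. This gives the class of the divisor on every toroidal compactification of $\mathcal A_g$ and characterizes the second Voronoi compactification by singular theta divisors.

## 1. Introduction

In genus two, the product $\chi_2(\tau)$ of the ten even theta constants vanishes exactly where the theta divisor is singular. If $Y=\operatorname{Im}\tau$ goes to infinity along a ray in the cone $0<-Y_{12}<\min(Y_{11},Y_{22})$, then
$$\chi_2(\tau)\sim \text{const}\cdot\exp\pi i(\tau_{11}+\tau_{12}+\tau_{22}).\tag{1.1}$$
On the moduli space, (1.1) says that the closure of the zero divisor avoids the deepest boundary point of Igusa's compactification. It also has a meaning in the geometry of numbers. For such $Y$, the Delaunay triangles of $\mathbb Z^2$ have sides $e_1,e_2,e_1+e_2$, and the exponent is proportional to the sum of their squared lengths with respect to $\tau$. We prove that both descriptions persist in every genus.

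Let $\mathfrak S_g$ be the Siegel upper half space, $g\ge2$. With $\mathbf e(x)=\exp(2\pi ix)$ and $S[x]={}^txSx$, put
$$\theta(z,\tau)=\sum_{n\in\mathbb Z^g}\mathbf e\left(\tfrac12\tau[n]+{}^tnz\right).\tag{1.2}$$
Let $\Theta_\tau$ be its zero divisor on $A_\tau=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$. The matrices $\tau$ with singular $\Theta_\tau$ form the Andreotti–Mayer divisor $N_g$. With the multiplicities recalled in Section 3, it is the divisor of a cusp form of weight $(g+3)g!/2$ ([M], [Y]):
$$\Delta_g(\tau)=\sum_Ta(T)\,\mathbf e(\operatorname{tr}T\tau).\tag{1.3}$$
For a positive semidefinite form $Q$ with rational kernel, put
$$\nu(Q)=\inf\{\operatorname{tr}TQ;\ a(T)\ne0\}.\tag{1.4}$$
When $Q$ is primitive and integral, this is the order of $\Delta_g$ along the toroidal boundary divisor attached to $Q$.

For a $g$-simplex $\sigma$ with vertices $n_0,\dots,n_g\in\mathbb Z^g$, let $v(\sigma)=g!\operatorname{vol}(\sigma)$. To a Delaunay triangulation $\mathcal D$ of $\mathbb Z^g$ we attach the symmetric matrix
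$$T_{\mathcal D}=\frac1{2(g+2)}\sum_\sigma v(\sigma)\sum_{i<j}(n_i-n_j)\,{}^t(n_i-n_j),\tag{1.5}$$
where $\sigma$ runs over the $g$-simplices of $\mathcal D$ modulo translation.

**Main Theorem (Theorems 5.1 and 6.1).** *There is a constant $c\neq0$ with the following property. If the Delaunay decomposition of $Q>0$ is a triangulation $\mathcal D$, then the infimum (1.4) is attained at $T_{\mathcal D}$ and at no other index, and*
$$a(T_{\mathcal D})=\pm c\prod_\sigma v(\sigma)^{v(\sigma)}.$$
*For $g\ge3$, on any toroidal compactification of $\mathcal A_g$, with boundary divisors $B_\rho$ attached to primitive forms $Q_\rho$,*
$$[\overline N_g]=\frac{(g+3)g!}{2}\,\lambda-\sum_\rho\Big(\min_{\mathcal D}\operatorname{tr}T_{\mathcal D}Q_\rho\Big)B_\rho ,$$
*where $\lambda$ is the Hodge class. The divisor $\overline N_g$ contains no boundary stratum if and only if the fan of the compactification refines the second Voronoi fan.*

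Mumford ([M]) found the class of $\overline N_g$ on the partial compactification, which amounts to $\nu(Q)=(g+1)!/12$ for primitive $Q$ of rank one. Yoshikawa ([Y]) identified the Petersson norm of $\Delta_g$ with a power of the analytic torsion of $\Theta_\tau$. From genus four on, the second Voronoi compactification has further boundary divisors. Harris and Hulek ([H-H]) computed the class of the Schottky component of $N_4$ there. As far as we know, the problem of extending Mumford's formula to these divisors was open for $g\ge5$. For the extension of the theta divisor itself to the boundary, see [B-B-H-J].

The model for our theorem is the description of the Newton polytope of the principal $A$-determinant by Gelfand, Kapranov and Zelevinsky ([G-K-Z, Chap. 10]). The coefficients $\prod v(\sigma)^{v(\sigma)}$ already appear there, and we use their method of degenerating a Koszul complex. Periodic analogues of their secondary polytopes are due to Alexeev ([A]), who proved that the second Voronoi compactification is projective. What we add is a Koszul complex of theta functions whose determinant can be compared with $\Delta_g$.

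When the Delaunay decomposition is not a triangulation, the leading part of $\Delta_g$ is a product of resultants (Theorem 5.2). This gives the equation of $\overline N_g$ on the Voronoi strata over the zero-dimensional cusp. For the other strata we decide only whether they lie in $\overline N_g$. Section 7 treats the root lattice $D_g$ and recovers the formula of Harris and Hulek.

## 2. Determinants of Complexes

We first recall the linear algebra that we need. Let $0\to K^0\to\cdots\to K^r\to0$ be an exact complex of finite-dimensional vector spaces, with differential $d$ and ordered bases $b^i$. Choose a basis $\gamma^i$ of a complement to $\ker d$ in each $K^i$, and put
$$\det K=\prod_{i=0}^r[\,d\gamma^{i-1},\gamma^i/b^i\,]^{(-1)^{r-i}}.\tag{2.1}$$
Here $[b'/b]$ is the determinant of the matrix expressing $b'$ in terms of $b$. For $r=1$ this is the determinant of $d$.

**Proposition 2.1 ([G-K-Z, Appendix A]).**

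1. *The number $\det K$ is independent of the $\gamma^i$. Exactness is an open condition on complexes. On the exact ones, $\det K$ is a regular nowhere vanishing function, given by a ratio of products of minors.*
2. *For other bases $b'^i$, one has $\det_bK=\det_{b'}K\cdot\prod_i[b'^i/b^i]^{(-1)^{r-i}}$.*
3. *Suppose that a complex is filtered by subcomplexes spanned by subsets of the bases, and that the graded pieces are exact. Then it is exact, and its determinant is, up to sign, the product of theirs.*
4. *For a generically exact complex of finite free modules over a discrete valuation ring, $\operatorname{ord}\det K=\sum_i(-1)^{r-i}\operatorname{length}H^i(K)$.*

The next result goes back to Cayley.

**Proposition 2.2 ([K-M], cf. [G-K-Z, Chap. 3]).** *Let $M$ be a finitely generated graded module over a complex polynomial ring, with projective support of dimension $j$, and let $m$ be sufficiently large. If $j+1$ linear forms have no common zero on this support, their Koszul complex with terms $\bigwedge^i\mathbb C^{j+1}\otimes M_{m+i}$ is exact. As a function of the linear forms, its determinant is a nonzero constant multiple of the Chow form of the $j$-dimensional cycle of $M$.*

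## 3. Theta Functions and Delaunay Decompositions

We use the following known facts about $N_g$.

**Theorem 3.1 ([D], [M], [Y, Proposition 4.1 and Theorem 5.2]).** *The locus of $\tau$ with singular $\Theta_\tau$ is the union of two divisors $\theta_{\rm null}$ and $N'_g$, the second being empty for $g=2,3$. The first is the zero divisor of the product $\chi_g$ of the even theta constants. At a general point of $\theta_{\rm null}$ (resp. $N_g'$), the singular locus of $\Theta_\tau$ consists of one node (resp. two nodes). There is a cusp form $\Delta_g$ of weight $(g+3)g!/2$ for $Sp(2g,\mathbb Z)$, with a quadratic character if $g=2$, whose divisor is*
$$N_g=\theta_{\rm null}+2N'_g .$$

The indices $T$ in (1.3) are positive definite and lie in a lattice. Hence, for $Q>0$, the leading part
$$\Delta_{g,Q}(\tau)=\sum_{\operatorname{tr}TQ=\nu(Q)}a(T)\,\mathbf e(\operatorname{tr}T\tau)$$
is a finite sum and is not identically zero. For every complex symmetric matrix $\tau$, dominated convergence gives
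$$\lim_{t\to+\infty}e^{2\pi t\nu(Q)}\Delta_g(\tau+itQ)=\Delta_{g,Q}(\tau).\tag{3.1}$$

Let $\mathcal P$ be the cone of positive semidefinite real forms with rational kernel. For $Q\in\mathcal P$, let $\varphi_Q$ be the largest convex function on $\mathbb R^g$ with $\varphi_Q(n)=\frac12Q[n]$ for all $n\in\mathbb Z^g$. Since $Q[x+l]-Q[x]$ is affine in $x$, the function
$$\psi_Q(x)=\varphi_Q(x)-\tfrac12Q[x]\tag{3.2}$$
is $\mathbb Z^g$-periodic.

If $Q>0$, the maximal sets on which $\varphi_Q$ is affine, together with their faces, are the *Delaunay cells* of $Q$. They are lattice polytopes containing no lattice points other than their vertices. A $g$-dimensional cell is inscribed in an ellipsoid $Q[x-x_0]=r^2$, and on that cell
$$\psi_Q(x)=\tfrac12\left(r^2-Q[x-x_0]\right).\tag{3.3}$$

**Theorem 3.2 (Voronoi, see [N]).** *For a Delaunay triangulation $\mathcal D$, the forms $Q>0$ with Delaunay decomposition $\mathcal D$ make up the interior $C(\mathcal D)$ of a rational polyhedral cone $\overline C(\mathcal D)$ of full dimension. These cones and their faces form an admissible decomposition of $\mathcal P$, the second Voronoi fan.*

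For a real symmetric matrix $S$, let $\varphi_S^{\mathcal D}$ be the function which is affine on each simplex of $\mathcal D$ and equals $\frac12S[n]$ at $n\in\mathbb Z^g$.

**Proposition 3.1.** *For $Q\in\overline C(\mathcal D)$, one has $\varphi_Q=\varphi_Q^{\mathcal D}$ and*
$$(g+1)!\int_{\mathbb R^g/\mathbb Z^g}\psi_Q\,dx=\operatorname{tr}T_{\mathcal D}Q.\tag{3.4}$$
*Distinct Delaunay triangulations have distinct matrices $T_{\mathcal D}$.*

*Proof.* In barycentric coordinates $t_0,\dots,t_g$ on a simplex $\sigma$ with vertices $n_0,\dots,n_g$,
$$\varphi_S^{\mathcal D}(x)-\tfrac12S[x]=\tfrac12\sum_{i<j}t_it_jS[n_i-n_j],\qquad \int_\sigma t_it_j\,dx=\frac{v(\sigma)}{(g+2)!}\quad(i\neq j).$$
Therefore
$$(g+1)!\int_{\mathbb R^g/\mathbb Z^g}\left(\varphi_S^{\mathcal D}(x)-\tfrac12S[x]\right)dx=\operatorname{tr}T_{\mathcal D}S.\tag{3.5}$$
Convexity gives $\varphi_Q\le\varphi_Q^{\mathcal D}$ for all $Q\in\mathcal P$. For $Q\in\overline C(\mathcal D)$, the function $\varphi_Q^{\mathcal D}$ is a limit of convex functions, so equality holds. This proves (3.4).

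Suppose that $T_{\mathcal D'}=T_{\mathcal D}$, and take $Q\in C(\mathcal D)$. By (3.5), the inequality $\varphi_Q\le\varphi_Q^{\mathcal D'}$ is an equality. Thus each $g$-simplex of $\mathcal D'$ lies in a simplex of $\mathcal D$. The latter contains only $g+1$ lattice points, so $\mathcal D'=\mathcal D$. ∎

## 4. Theta Divisors and Koszul Complexes

Put $E=\mathbb Z\oplus\mathbb Z^g$ and $\tilde n=(1,n)\in E$. For $l\in\mathbb Z^g$, let $\rho_l(a,x)=(a,x+al)$. This automorphism acts on $\bigwedge^iE$, and it takes $\tilde n$ to $\widetilde{n+l}$. For $k\ge1$, define
$$C^i_k=\left\{f:\mathbb Z^g\to{\textstyle\bigwedge^i}E;\ f(u+kl)=\rho_lf(u)\text{ for all }u,l\right\}.\tag{4.1}$$
It is a free abelian group of rank $k^g\binom{g+1}i$. For $f\in C_k^i\otimes\mathbb C$, put
$$\vartheta_f(z,\tau)=\sum_{u\in\mathbb Z^g}f(u)\,\mathbf e\left(\frac{\tau[u]}{2k}+{}^tuz\right).\tag{4.2}$$
The series converges because $f$ has polynomial growth. It is $\mathbb Z^g$-periodic in $z$ and satisfies
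$$\vartheta_f(z+\tau l,\tau)=\mathbf e\left(-\tfrac k2\tau[l]-k\,{}^tlz\right)\rho_{-l}\,\vartheta_f(z,\tau).$$
Thus $\vartheta_f$ is a section of $\bigwedge^i\mathcal E\otimes L^k$, where $L=\mathcal O(\Theta_\tau)$ and $\mathcal E$ is the flat bundle defined by the matrices $\rho_{-l}$.

These matrices are unipotent, so $\bigwedge^i\mathcal E\otimes L^k$ is an iterated extension of copies of $L^k$. It has no higher cohomology, and its space of sections has dimension $k^g\binom{g+1}i$. Hence the injection $f\mapsto\vartheta_f$ is an isomorphism
$$C_k^i\otimes\mathbb C\cong H^0\left(A_\tau,{\textstyle\bigwedge^i}\mathcal E\otimes L^k\right).\tag{4.3}$$

The map $n\mapsto\tilde n$ belongs to $C^1_1$. It gives the section
$$s=\left(\theta,\frac1{2\pi i}\frac{\partial\theta}{\partial z_1},\dots,\frac1{2\pi i}\frac{\partial\theta}{\partial z_g}\right)$$
of $\mathcal E\otimes L$, whose zero set is $\operatorname{Sing}\Theta_\tau$. For $m\ge1$, exterior multiplication by $s$ defines a complex $K_m(\tau)$ with terms $C^i_{m+i}\otimes\mathbb C$, $0\le i\le g+1$. With $k=m+i$, its differential is
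$$(df)(w)=\sum_{u+n=w}\mathbf e\left(\frac{\tau[u]}{2k}+\frac{\tau[n]}2-\frac{\tau[w]}{2(k+1)}\right)\tilde n\wedge f(u).\tag{4.4}$$
If $\Theta_\tau$ is smooth, the Koszul complex of $s$ is an exact complex of acyclic sheaves, so $K_m(\tau)$ is exact. Let $F_m(\tau)$ be its determinant with respect to fixed $\mathbb Z$-bases of the groups $C^i_{m+i}$.

**Proposition 4.1.** *The function $F_m$ is holomorphic on $\mathfrak S_g$, and its divisor is $N_g$.*

*Proof.* By Proposition 2.1 (1), $F_m$ is meromorphic and has neither zeros nor poles outside $N_g$. Take a general point $\tau_1$ of a component of $N_g$ and a small disc $\tau_1+tS$ in a general direction $S$. Let $H$ be the Hessian of $\theta$ at a node of $\Theta_{\tau_1}$. At this node, the heat equation gives
$$\frac{\partial\theta}{\partial t}=\frac1{4\pi i}\operatorname{tr}SH\ne0 .$$
Since $H$ is invertible, $s$ has a simple zero there on the $(g+1)$-dimensional total space over the disc.

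The Koszul complex on this total space therefore has cohomology only in degree $g+1$, of length one at each node. Push it forward to the disc, using (4.3) and the vanishing of higher cohomology. By Proposition 2.1 (4), the order of $F_m$ at $t=0$ is the number of nodes. The assertion follows from Theorem 3.1. ∎

**Proposition 4.2.** *There is a constant $c_m\neq0$ such that, for every $Q>0$ and every complex symmetric $\tau$,*
$$\lim_{t\to+\infty}\frac{\Delta_g(\tau+itQ)}{F_m(\tau+itQ)}=c_m .$$

*Proof.* By Proposition 4.1, $\Delta_g/F_m=e^h$ for a holomorphic function $h$ on $\mathfrak S_g$. Formula (4.4) shows that $e^h$ is periodic under $M\operatorname{Sym}_g(\mathbb Z)$ for some integer $M>0$. Hence there is a rational symmetric matrix $T_1$ such that
$$h(\tau)=2\pi i\operatorname{tr}T_1\tau+\sum_Tb(T)\,\mathbf e(\operatorname{tr}T\tau),$$
where $T$ runs over a lattice.

Let $A\in GL_g(\mathbb Z)$ act on $E$ through the second summand. The map $f(u)\mapsto A^{-1}f(Au)$ is an isomorphism $K_m(\tau)\to K_m({}^tA\tau A)$ preserving the groups (4.1). Thus $|F_m|$, like $|\Delta_g|$, is invariant under $\tau\mapsto{}^tA\tau A$.

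It follows that $h({}^tA\tau A)-h(\tau)$ is constant. Consequently $AT_1{}^tA=T_1$ and $b(AT\,{}^tA)=b(T)$ for all $A$. As $g\ge2$, the first relation gives $T_1=0$.

We now use Koecher's argument. Convergence at $\operatorname{Im}\tau=1_g$ gives $|b(T)|\le Ce^{2\pi\operatorname{tr}T}$. If $T$ is not positive semidefinite, choose a basis $x_1,\dots,x_g$ of $\mathbb Z^g$ with $T[x_1]<0$. Replacing $x_2$ by $x_2+jx_1$ shows that $\operatorname{tr}AT\,{}^tA$ is unbounded below, so $b(T)=0$.

Only positive semidefinite indices occur in $h$. Hence $h(\tau+itQ)\to b(0)$, and we may take $c_m=e^{b(0)}$. ∎

## 5. Theta Divisors and Fourier Coefficients

For a Delaunay cell $P$, consider the finite sum
$$\theta_P(z,\tau)=\sum_{n\in P\cap\mathbb Z^g}\mathbf e\left(\tfrac12\tau[n]+{}^tnz\right).\tag{5.1}$$
A *singular zero* of $\theta_P$ is a point $z\in\mathbb C^g$ at which $\theta_P$ and its first $z$-derivatives vanish.

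Let $X_P$ be the toric variety of $P$. The lattice points of $P$ define a finite map from $X_P$ to projective space. For $\dim P=g$, let $R_P(\tau)$ be the Chow form of the direct image of the cycle $[X_P]$, evaluated at the $g+1$ linear forms $\theta_P,\partial\theta_P/\partial z_1,\dots,\partial\theta_P/\partial z_g$. Up to a constant, it is a power of the principal $A$-determinant of $\theta_P$. It vanishes exactly when $\theta_{P'}$ has a singular zero for some face $P'$ of $P$, including $P$ itself.

**Theorem 5.1.** *There is a constant $c\ne0$ such that, for every Delaunay triangulation $\mathcal D$ and every $Q\in C(\mathcal D)$,*
$$\Delta_{g,Q}(\tau)=\pm c\prod_\sigma v(\sigma)^{v(\sigma)}\cdot\mathbf e(\operatorname{tr}T_{\mathcal D}\tau).$$
*For every $Q\in\mathcal P$,*
$$\nu(Q)=\min_{\mathcal D}\operatorname{tr}T_{\mathcal D}Q=(g+1)!\int_{\mathbb R^g/\mathbb Z^g}\psi_Q\,dx.\tag{5.2}$$
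*The minimum is attained at $\mathcal D$ if and only if $Q\in\overline C(\mathcal D)$.*

**Theorem 5.2.** *For every $Q>0$, there are a constant $c_Q\neq0$ and a rational symmetric matrix $S_Q$ such that*
$$\Delta_{g,Q}(\tau)=c_Q\,\mathbf e(\operatorname{tr}S_Q\tau)\prod_PR_P(\tau),$$
*where $P$ runs over the $g$-dimensional Delaunay cells of $Q$ modulo translation.*

Both proofs rest on a degeneration of $K_m(\tau)$ into complexes attached to the cells.

Let $M(P)$ be the free abelian group with basis $x^e$, where $e\in E$ lies in the relative interior of the cone over $\{1\}\times P$. It is graded by the first coordinate of $e$. It is a finitely generated module over the polynomial ring in variables $x_n$, $n\in P\cap\mathbb Z^g$, with $x_nx^e=x^{e+\tilde n}$. Let $K_m(P,\tau)$ be the complex with terms and differential
$${\textstyle\bigwedge^i}E\otimes M(P)_{m+i}\otimes\mathbb C,\qquad d=\sum_{n\in P\cap\mathbb Z^g}\mathbf e\left(\tfrac12\tau[n]\right)x_n\,\tilde n\wedge\cdot\ .\tag{5.3}$$
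Its determinant is taken with respect to $\mathbb Z$-bases. Finally, put
$$W_Q(k)=\sum_{u\in\mathbb Z^g/k\mathbb Z^g}k\,\psi_Q(u/k),\qquad \ell_m(Q)=\sum_{i=0}^{g+1}(-1)^{g+1-i}\binom{g+1}iW_Q(m+i).\tag{5.4}$$

**Proposition 5.1.** *Fix $Q>0$, $m\geq1$, and representatives $P$ of the Delaunay cells of all dimensions modulo translation. There is a rational symmetric matrix $S$ such that, whenever all the $K_m(P,\tau)$ are exact,*
$$\lim_{t\to+\infty}e^{2\pi t\ell_m(Q)}F_m(\tau+itQ)=\pm\,\mathbf e(\operatorname{tr}S\tau)\prod_P\det K_m(P,\tau).$$

*Proof.* In the term $C^i_k\otimes\mathbb C$ of $K_m(\tau+itQ)$, substitute
$$f(u)=e^{-2\pi tk\psi_Q(u/k)}f'(u).$$
This is compatible with (4.1), since $\psi_Q$ is periodic. Let $d_t$ be the differential in the coordinates $f'$. By Proposition 2.1 (2), its determinant is $e^{2\pi t\ell_m(Q)}F_m(\tau+itQ)$.

By (3.2), $d_t$ is obtained from (4.4) by multiplying the term indexed by $(u,n)$ by $e^{-2\pi t\epsilon(u,n)}$, where
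$$\epsilon(u,n)=k\,\varphi_Q\Big(\frac uk\Big)+\varphi_Q(n)-(k+1)\,\varphi_Q\Big(\frac{u+n}{k+1}\Big).\tag{5.5}$$
Convexity gives $\epsilon(u,n)\ge0$, with equality exactly when $u/k$ and $n$ lie in a common cell. The series converge absolutely as soon as $\tau+itQ\in\mathfrak S_g$. By dominated convergence, $d_t$ tends to the differential $d_\infty$ which retains only the terms of (4.4) with $\epsilon(u,n)=0$.

Filter the limit complex by requiring $f'(u)=0$ whenever $u/k$ lies in a cell of dimension less than $j$. Suppose that $u/k$ is in the relative interior of $P$ and that $\epsilon(u,n)=0$. Then $(u+n)/(k+1)$ is in the relative interior of the smallest cell containing $P$ and $n$. Thus $d_\infty$ preserves the filtration, and only the terms with $n\in P$ survive on the graded pieces.

Translations act freely on the cells, so the graded complex is a direct sum indexed by the chosen representatives $P$. On the summand for $P$, the substitution $f''(u)=\mathbf e(\tau[u]/2k)f'(u)$ turns the differential into (5.3). The determinant of this substitution is $\mathbf e$ of a rational linear function of $\tau$. Parts (1)–(3) of Proposition 2.1 now give the formula. ∎

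**Proposition 5.2.** *Let $\sigma$ be a Delaunay simplex and $m\ge1$. Then $K_m(\sigma,0)$ is exact. Its determinant is $\pm v(\sigma)^{v(\sigma)}$ if $\dim\sigma=g$, and $\pm1$ otherwise.*

*Proof.* Let $n_0,\dots,n_j$ be the vertices. The module $M(\sigma)$ is free over $\mathbb Z[x_{n_0},\dots,x_{n_j}]$. A basis is given by the points $\sum a_p\tilde n_p\in E$ with $0<a_p\le1$, all of which have degree at most $j+1$.

Put $E_0=\bigoplus\mathbb Z\tilde n_p$. Choose a complement $E_1$ to its saturation in $E$. Let $v$ be the index of $E'=E_0\oplus E_1$ in $E$, so that $v=v(\sigma)$ when $j=g$. The Koszul complex $\bigwedge^\bullet E'\otimes M(\sigma)$, with differential $\sum x_{n_p}\tilde n_p\wedge\cdot$, has cohomology
$${\textstyle\bigwedge^{j+1}}E_0\otimes{\textstyle\bigwedge^\bullet}E_1\otimes M(\sigma)/(x_{n_0},\dots,x_{n_j})M(\sigma).$$
Here the exterior degree $i$ and the degree $k$ in $M(\sigma)$ satisfy $k\le j+1\le i$. Hence the part with $k-i=m\ge1$ is exact over $\mathbb Z$. Its determinant is $\pm1$ with respect to bases coming from $E'$.

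The index of $\bigwedge^iE'$ in $\bigwedge^iE$ is $v^{\binom g{i-1}}$. Put $h(k)=\operatorname{rank}M(\sigma)_k$. By Proposition 2.1 (2), $\det K_m(\sigma,0)=\pm v^\kappa$, where
$$\kappa=\sum_{i=1}^{g+1}(-1)^{g+1-i}\binom g{i-1}h(m+i).$$
This is a $g$-th difference of $h$. For $k\ge1$, $h(k)$ is the interior Ehrhart polynomial of $\sigma$, of degree $j$ and leading coefficient $v/j!$. Therefore $\kappa=v$ if $j=g$, and $\kappa=0$ if $j<g$. ∎

**Proposition 5.3.** *Let $P$ be a Delaunay cell and let $m$ be sufficiently large. For $\tau$ in a dense open set, $K_m(P,\tau)$ is exact. On that set its determinant is a nonzero constant multiple of $R_P(\tau)$ if $\dim P=g$, and a nonzero constant otherwise.*

*Proof.* We first apply the heat equation, as in [A-M], to show that $\theta_P$ has no singular zero for general $\tau$. The function $\theta_P$ is a Laurent polynomial in the $\mathbf e(z_i)$ and $\mathbf e(\tau_{ij}/2)$. If the claim failed, there would be a holomorphic map $z(\tau)$ on a small open set along which $\theta_P$ has constant multiplicity $r\ge2$.

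Differentiate the equations $\partial_z^\alpha\theta_P(z(\tau),\tau)=0$, $|\alpha|=r-2$, with respect to $\tau_{ij}$. The derivatives of order $r-1$ vanish, so the heat equation gives $\partial_{z_i}\partial_{z_j}\partial_z^\alpha\theta_P(z(\tau),\tau)=0$. This contradicts the definition of $r$.

The same applies to every face of $P$. Hence, for general $\tau$, the linear forms defining (5.3) have no common zero on $X_P$.

Let $j=\dim P$. Write $E\otimes\mathbb C=V_0\oplus V_1$, where $V_0$ is spanned by the $\tilde n$ with $n\in P$. Then $K_m(P,\tau)$ is a direct sum, over $0\le a\le g-j$, of $\binom{g-j}a$ copies of the complex with terms $\bigwedge^iV_0\otimes M(P)_{m+a+i}$, placed in degrees $a,\dots,a+j+1$.

The sheaf on $X_P$ defined by $M(P)$ has rank one. By Proposition 2.2, each of these complexes is exact, and before the shift its determinant is a constant multiple of one and the same Chow form. The total exponent of that form is
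$$\sum_{a=0}^{g-j}(-1)^{g-j-a}\binom{g-j}a,$$
which is $1$ for $j=g$ and $0$ for $j<g$. ∎

**Proof of Theorem 5.1.** Let $Q\in C(\mathcal D)$ and $m\geq1$. By Proposition 5.2, all the complexes $K_m(\sigma,\tau)$ are exact for $\tau$ near $0$. For such $\tau$, Propositions 4.2 and 5.1 show that $e^{2\pi t\ell_m(Q)}\Delta_g(\tau+itQ)$ has a finite nonzero limit. Choose one with $\Delta_{g,Q}(\tau)\ne0$. Comparison with (3.1) gives
$$\ell_m(Q)=\nu(Q)\qquad(m\ge1).\tag{5.6}$$
Taking next $\tau=0$ and $m=1$, we obtain
$$\Delta_{g,Q}(0)=\pm c_1\prod_\sigma v(\sigma)^{v(\sigma)}.\tag{5.7}$$

By (5.4) and (5.6), the $(g+1)$-st difference of $W_Q$ is the constant $\nu(Q)$. Hence $W_Q(k)/k^{g+1}\to\nu(Q)/(g+1)!$. But $W_Q(k)/k^{g+1}$ is a Riemann sum for the integral of $\psi_Q$. Together with (3.4), this proves
$$\nu(Q)=\operatorname{tr}T_{\mathcal D}Q\qquad(Q\in C(\mathcal D)).$$

If $a(T)\neq0$, the linear function $\operatorname{tr}(T-T_{\mathcal D})Q$ is therefore nonnegative on the open set $C(\mathcal D)$. It can vanish at a point of this set only if $T=T_{\mathcal D}$. So $\Delta_{g,Q}$ consists of the single term with index $T_{\mathcal D}$, and (5.7) proves the first assertion with $c=c_1$.

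The same linear functions are nonnegative on $\overline C(\mathcal D)$. Thus $\nu(Q)=\operatorname{tr}T_{\mathcal D}Q$ on the closed cone. These cones cover $\mathcal P$, so (5.2) follows from (3.4).

Conversely, suppose that $Q\in\mathcal P$ and $\nu(Q)=\operatorname{tr}T_{\mathcal D}Q$. Take $Q_1\in C(\mathcal D)$ and $\varepsilon>0$. Then $T_{\mathcal D}$ is the only minimizing index for $Q+\varepsilon Q_1$. If this form lies in $\overline C(\mathcal D')$, then $T_{\mathcal D'}=T_{\mathcal D}$, so $\mathcal D'=\mathcal D$ by Proposition 3.1. Letting $\varepsilon\to0$ gives $Q\in\overline C(\mathcal D)$. ∎

**Proof of Theorem 5.2.** Take $m$ large enough for Proposition 5.3 to apply to all the finitely many representatives $P$. By Propositions 4.2, 5.1 and 5.3, for general $\tau$ the function $e^{2\pi t\ell_m(Q)}\Delta_g(\tau+itQ)$ has a nonzero limit of the asserted form. By (3.1), $\ell_m(Q)=\nu(Q)$ and this limit is $\Delta_{g,Q}(\tau)$. The identity extends to all $\tau$ by continuity. ∎

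*Remark 5.1.* By [Y, Theorem 5.2], the analytic torsion $\mathcal T(\Theta_\tau)$, for the metric induced by ${}^tdz(\operatorname{Im}\tau)^{-1}d\bar z$, is a constant multiple of the Petersson norm of $\Delta_g$ raised to the power $2(-1)^{g+1}/(g+1)!$. For real symmetric $X$ and $Q\in C(\mathcal D)$, Theorem 5.1 therefore gives
$$\frac{(-1)^g(g+1)!}2\log\mathcal T(\Theta_{X+itQ})=2\pi t\operatorname{tr}T_{\mathcal D}Q-\frac{(g+3)g!}4\log\det(tQ)-\sum_\sigma v(\sigma)\log v(\sigma)+C_g+o(1),$$
where $C_g$ depends only on $g$.

## 6. Toroidal Compactifications and the Closure of $N_g$

In this section $g\ge3$. Let $\Sigma$ be an admissible decomposition of $\mathcal P$, and let $\overline{\mathcal A}{}_g^{\,\Sigma}$ be the associated compactification, regarded as an orbifold ([N]). Each cone $C\in\Sigma$ defines a stratum $Z_C$. The boundary divisors $B_\rho$ correspond to the rays $\rho$ modulo $GL_g(\mathbb Z)$. We denote by $Q_\rho$ the primitive generator of $\rho$ in $\operatorname{Sym}_g(\mathbb Z)$.

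We recall the local structure. If the forms in the relative interior of $C$ have rank $r$, a chart along $Z_C$ is an open subset of $\mathfrak S_{g-r}\times\mathbb C^{r(g-r)}\times U_C$, where $U_C$ is the affine toric variety of $C$. The points of the stratum are the limits of $\tau+itQ$, with $Q$ in the relative interior of $C$. A Fourier series whose indices are nonnegative on $C$ is holomorphic on this chart. Its restriction to the stratum is the subseries of the indices vanishing on $C$. The form $dz_1\wedge\dots\wedge dz_g$ generates the Hodge line bundle there.

**Theorem 6.1.**

1. *In the rational divisor class group of $\overline{\mathcal A}{}_g^{\,\Sigma}$,*
$$[\overline N_g]=\frac{(g+3)g!}2\,\lambda-\sum_\rho\nu(Q_\rho)B_\rho,$$
*with $\nu$ given by (5.2).*
2. *The stratum $Z_C$ lies in $\overline N_g$ if and only if no cone of the second Voronoi fan contains $C$.*
3. *Suppose that $C$ lies in a second Voronoi cone and that its relative interior contains $Q>0$. Then $\lim_{t\to+\infty}(\tau+itQ)\in Z_C$ belongs to $\overline N_g$ if and only if $\theta_P(\cdot,\tau)$ has a singular zero for some Delaunay cell $P$ of $Q$.*

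*Proof.* The order of $\Delta_g$ along $B_\rho$ is $\nu(Q_\rho)$, so (1) follows from Theorems 3.1 and 5.1.

Suppose that $C\subset\overline C(\mathcal D)$. By Theorem 5.1,
$$G(\tau)=\mathbf e(-\operatorname{tr}T_{\mathcal D}\tau)\,\Delta_g(\tau)$$
is holomorphic on the chart along $Z_C$ and has a nonzero constant Fourier coefficient. It does not vanish identically on the stratum or on any boundary divisor of the chart. Hence it is a local equation of $\overline N_g$, and $Z_C\not\subset\overline N_g$. In the situation of (3), its restriction to the stratum is $\mathbf e(-\operatorname{tr}T_{\mathcal D}\tau)\Delta_{g,Q}(\tau)$. Thus (3) follows from Theorem 5.2.

Conversely, suppose that $\overline N_g$ misses a point of $Z_C$. Then there is a nonempty open set of $\tau_0\in\mathfrak S_g$ such that
$$\Delta_g(\tau_0+X+iY)\neq0\qquad(X\in\operatorname{span}_{\mathbb R}C,\ Y\in C).\tag{6.1}$$
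Indeed, we may take $\tau_0=\tau_1+itQ_0$, with $\tau_1$ near a representative of that point, $Q_0$ in the relative interior of $C$, and $t$ large.

Choose $\tau_0$ very general in this open set. For each nonzero integral $Q\in C$, the function $\Delta_g(\tau_0+\zeta Q)$ is holomorphic in $q=\mathbf e(\zeta)$ on $|q|\le1$ and has order $\nu(Q)$ at $q=0$. By (6.1) it has no other zero. Therefore $\nu(Q)$ is the winding number of $\Delta_g$ along the loop $\tau_0+[0,1]Q$.

These loops lie in a real torus on which $\Delta_g$ has no zero, so the winding number is additive in $Q$. By (5.2) and Theorem 3.2, $\nu$ is piecewise linear on $C$. Hence it is linear on $C$.

Choose $\mathcal D$ with $Q_0\in\overline C(\mathcal D)$. The linear function $\operatorname{tr}T_{\mathcal D}Q-\nu(Q)$ is nonnegative on $C$ and vanishes at $Q_0$, so it vanishes on $C$. The last assertion of Theorem 5.1 gives $C\subset\overline C(\mathcal D)$. ∎

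Let $x\in\mathbb Z^g$ be primitive and $Q=x\,{}^tx$. Each slab $a\le{}^txy\le a+1$, $a\in\mathbb Z$, is the convex hull of its lattice points. On this slab we therefore have
$$\psi_Q(y)=\tfrac12({}^txy-a)(a+1-{}^txy).\tag{6.2}$$
Formula (5.2) gives $\nu(Q)=(g+1)!/12$, which is Mumford's coefficient.

Call a finite set of primitive vectors *unimodular* if each of its linearly independent subsets is part of a basis of $\mathbb Z^g$. The cones spanned by the forms $x\,{}^tx$, with $x$ in a unimodular set, are the *matroidal* cones.

**Corollary 6.1.** *On the perfect cone compactification, $\overline N_g$ contains exactly the strata whose cones are not matroidal.*

*Proof.* Matroidal cones belong to the second Voronoi fan ([E-R], [M-V]), so their strata are not contained in $\overline N_g$.

Conversely, every cone $C$ of the perfect cone fan is spanned by forms $x_i\,{}^tx_i$ with $x_i$ primitive. Suppose that $C\subset\overline C(\mathcal D)$. By Proposition 3.1 and (6.2), every simplex of $\mathcal D$ lies in a slab for each $x_i$. Thus every hyperplane ${}^tx_iy=a_i$, $a_i\in\mathbb Z$, is a subcomplex of $\mathcal D$.

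If the vectors $x_i$, $i\in I$, are independent, the intersection of these hyperplanes is a nonempty subcomplex, so it contains a lattice point. Hence $y\mapsto({}^tx_iy)_{i\in I}$ maps $\mathbb Z^g$ onto $\mathbb Z^I$, and $C$ is matroidal. ∎

## 7. An Explicit Formula for the Root Lattice $D_g$

Let $g\ge4$. By Theorem 3.1, $\Delta_g=\chi_gJ_g^2$ for a modular form $J_g$ with divisor $N_g'$. Define $\nu(F;Q)$ for any modular form $F$ as in (1.4). For integral $Q$ it is an order of vanishing, so it is additive in products.

**Proposition 7.1.** *For integral $Q\in\mathcal P$,*
$$\nu(\chi_g;Q)=2^{g-4}\sum_{a\in\mathbb Z^g/2\mathbb Z^g}\ \min_{n\in a}Q[n].\tag{7.1}$$

*Proof.* For $a,b\in\{0,1\}^g$ with ${}^tab$ even, the corresponding theta constant is
$$\sum_{n\equiv a\bmod2}\mathbf e\left(\tfrac18\tau[n]+\tfrac14{}^tnb\right).$$
The only coincidences among the Fourier indices are between $n$ and $-n$, and these terms have the same coefficient. The order is thus $\frac18\min_{n\equiv a}Q[n]$. For $a\neq0$ there are $2^{g-1}$ choices of $b$. ∎

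Together, (5.2) and (7.1) give the classes of both components of $\overline N_g$ on every toroidal compactification. As an example, let $Q_g$ be a Gram matrix of $D_g=\{x\in\mathbb Z^g;\ \sum x_i\text{ is even}\}$.

**Theorem 7.1.**
$$\nu(\Delta_g;Q_g)=\frac{g\,(g+1)!}{12}+2^{g-2},\qquad \nu(J_g;Q_g)=g\left(\frac{(g+1)!}{24}-2^{2g-6}\right).$$

*Proof.* The lattice $D_g$ has covolume $2$. Modulo translation, its maximal Delaunay cells are one copy of the cross-polytope $P_1=\{\sum|x_i|\le1\}$ and two congruent copies of the half-cube $P_2=\operatorname{conv}(D_g\cap\{0,1\}^g)$ ([C-S, Chaps. 4 and 21]). By (3.3) and (5.2),
$$\nu(\Delta_g;Q_g)=\frac{(g+1)!}4\left(\int_{P_1}(1-|x|^2)\,dx+2\int_{P_2}\sum_ix_i(1-x_i)\,dx\right).\tag{7.2}$$
In the Appendix we verify that
$$\int_{P_1}(1-|x|^2)\,dx=\frac{2^g(g^2+g+2)}{(g+2)!},\qquad\int_{P_2}\sum_ix_i(1-x_i)\,dx=\frac g6-\frac{2^{g-1}g^2}{(g+2)!},\tag{7.3}$$
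and that
$$\sum_{a\in D_g/2D_g}\ \min_{n\in a}|n|^2=g\,2^{g-1}+4.\tag{7.4}$$
The first formula follows from (7.2) and (7.3). By (7.1) and (7.4), $\nu(\chi_g;Q_g)=g\,2^{2g-5}+2^{g-2}$, which gives the second. ∎

For $g=4$, the second Voronoi fan has two orbits of rays, represented by a form of rank one and by $Q_4$. Let $B_1$ and $B_2$ be the corresponding divisors. Then
$$[\overline N_4]=84\lambda-10B_1-44B_2,\qquad[\overline{N'_4}]=8\lambda-B_1-4B_2 .$$
The second equality is the formula of Harris and Hulek for the Schottky locus.

## Appendix. Proofs of (7.3) and (7.4)

*Proof of (7.3).* Over the simplex $\{x_i\ge0,\ \sum x_i\le1\}$, the integrals of $1$, $x_i$ and $x_i^2$ are $1/g!$, $1/(g+1)!$ and $2/(g+2)!$. Since $P_1$ consists of $2^g$ such simplices,
$$\int_{P_1}(1-|x|^2)\,dx=2^g\left(\frac1{g!}-\frac{2g}{(g+2)!}\right)=\frac{2^g(g^2+g+2)}{(g+2)!}.\tag{A.1}$$
The half-cube is obtained from $[0,1]^g$ by removing such a simplex at each of the $2^{g-1}$ odd vertices. The integrand $\sum x_i(1-x_i)$ is invariant under the symmetries of the cube, so
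$$\int_{P_2}\sum_ix_i(1-x_i)\,dx=\frac g6-2^{g-1}g\left(\frac1{(g+1)!}-\frac2{(g+2)!}\right)=\frac g6-\frac{2^{g-1}g^2}{(g+2)!}.\tag{A.2}$$
∎

*Proof of (7.4).* Reduction modulo $2$ maps $D_g/2D_g$ two-to-one onto the binary vectors of even weight. The two classes over $0$ have minima $0$ and $4$. Both classes over a vector of weight $j>0$ have minimum $j$, since changing the sign of one odd coordinate interchanges them. The sum is
$$4+2\sum_{j\text{ even}}j\binom gj=4+g\,2^{g-1}.\tag{A.3}$$
∎
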